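\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LB}{\mathbf{L}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dem}{\mathrm{dem}}
\newcommand{\supl}{\mathrm{sup}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\TSFL}{\textsc{Two-Sided Fac-Loc}}

\title{Two-sided Facility Location in Fully Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In two-sided facility location, a platform sets a price and a wage at each of $n$ points of a metric space, and sends the buyers and sellers who accept to facilities within distance $R$. Every facility must receive equal amounts of demand and supply, and at least $\LB$ of each. The platform maximizes social surplus and may not run a deficit. Alijani, Banerjee, Gollapudi, Kollias and Munagala gave a $(1+\epsilon)$ approximation that stretches the distance bound to $4R$ and solves about $n^{1/\epsilon}$ linear programs.

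We achieve the same guarantee in time polynomial in the input size and $1/\epsilon$. Budget balance, flow balance and the lower bound all hold exactly. Unless $\mathrm{P}=\mathrm{NP}$, the loss of $\epsilon$ cannot be removed, however far the distance bound is stretched. We also reduce the distance to $3R$, still in fully polynomial time, at the cost of thinner facilities: all but three of them receive flow at least $\LB/2$, and those three receive at least $\LB/3$. Whether distance $3R$ is possible with the full lower bound remains open.
\end{abstract}

\section{Introduction}

A marketplace for rides, rooms or freelance work has to decide how finely to divide its users. Small submarkets give good matches, but a submarket with too few participants leaves them waiting. Pricing interacts with this choice. The platform can subsidize a thin submarket until it becomes usable, provided it earns the money back elsewhere.

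Alijani, Banerjee, Gollapudi, Kollias and Munagala~\cite{ABGKM} formalized these decisions as \emph{two-sided facility location}. The subsidies give their problem the flavor of knapsack, and their algorithm deals with this by enumerating the $1/\epsilon$ most valuable facilities of the optimum. For knapsack itself, enumeration can be replaced by dynamic programming. In this paper we show that the same is true here, even though facilities compete for the same buyers and sellers.

\subsection{High-Level Problem Formulation}

Buyers and sellers arrive at the nodes of a metric space, at rates that depend on the posted price and wage. The platform opens facilities and routes all arriving agents to them, subject to three requirements.
\begin{enumerate}
\item \textbf{Match quality.} No agent is routed farther than $R$.
\item \textbf{Thickness.} At each open facility, demand equals supply and is at least $\LB$.
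\item \textbf{Budget balance.} Total payments from buyers cover total wages to sellers.
\end{enumerate}
The objective is the surplus, that is, the value of the buyers served minus the cost of the sellers employed. An $(\alpha,\gamma)$ approximation may route agents to distance $\alpha R$. It must meet the other two requirements and obtain a $1/\gamma$ fraction of the best surplus available at distance $R$.

\subsection{Our Results}

The main theorem of~\cite{ABGKM} is a $(4,1+\epsilon)$ approximation for each constant $\epsilon>0$. It solves $O\big(\frac{n^{1/\epsilon}}{\epsilon}\log\frac{nW_{\max}}{\epsilon\Delta}\big)$ linear programs, where $W_{\max}$ bounds the surplus and $\Delta$ is an additive error. We know of no later improvement.

Our first result (Theorem~\ref{thm:main}) is a $(4,1+\epsilon)$ approximation that runs in time polynomial in the input size and $1/\epsilon$. It solves $O\big(\frac{n^2}{\epsilon}\log\frac{W_{\max}}{\Delta}\big)$ linear programs, where $\Delta$ is now any lower bound on the optimum. A fully polynomial scheme is the most one can ask for in the objective, since $(\alpha,1)$ approximation is NP-hard for every $\alpha$ (Theorem~\ref{thm:hard}).

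Our second result (Theorem~\ref{thm:three}) brings the distance down to $3R$. It keeps the $(1+\epsilon)$ guarantee, the fully polynomial running time, and exact budget and flow balance. It does not keep the lower bound: facilities receive flow at least $\LB/2$, except for at most three that receive at least $\LB/3$. In the queueing model of~\cite{ABGKM}, a flow proportional to $1/\eta^2$ guarantees abandonment probability $\eta$. There, these losses raise the bound on abandonment by factors of $\sqrt2$ and $\sqrt3$.

\medskip
\noindent\textbf{Techniques.} We work with the basic LP relaxation of~\cite{ABGKM}. A fractional solution is easy to round if each facility it uses lies near a full unit of fractional opening. We call such solutions \emph{anchored}. The obstacle is an isolated, partly open facility that earns much surplus and loses money. It behaves like an indivisible knapsack item, but which facilities are isolated depends on the solution, so there is no fixed list of items.

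Our main tool is a growth lemma. Take a connected set of facilities, each of which can produce surplus at a deficit of at most $\kappa$ per unit. Then any \emph{nonempty} anchored solution on this set can be deformed continuously, staying anchored, to gain surplus at that rate, for as long as the LP can do as well. It follows that the least efficient facility of a connected set has to be treated as indivisible only when nothing else in the set is open. We insert the facilities in order of efficiency and run a knapsack dynamic program on the forest that records how components merge.

To reach distance $3R$, we let each cluster re-optimize its flow over a ball of radius $2R$. A vertex of the resulting LP uses at most two facilities per cluster outside the clusters, plus one more in total. A cluster can absorb one such facility by moving one step towards it.

\subsection{Related Work}

\noindent\textbf{Two-sided Facility Location.} The model, the LP relaxation and the pricing step (Lemma~\ref{lem:price}) come from~\cite{ABGKM}. So do two ideas that we use throughout: scaling up a partly open facility until a nearby node is saturated, and merging facilities at saturated nodes. The merging step descends from the clustering of Shmoys, Tardos and Aardal~\cite{STA}.

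\medskip
\noindent\textbf{Lower Bounds and Matched Clients.} Facility location with a minimum load and a distance bound was studied by Meyerson~\cite{Meyerson}, and clustering with minimum sizes and outliers by Aggarwal et al.~\cite{APF} and Ahmadian and Swamy~\cite{AS}. Recent papers consider facilities that serve matched pairs~\cite{ABBMS} and clusters with exact color ratios and outliers~\cite{AFHKSS}. These works do not have a budget that one facility can pass to another.

\medskip
\noindent\textbf{Knapsack Constraints and LP Rounding.} The way we trim lists of partial solutions is the classical one of Ibarra and Kim~\cite{IK}. Chakrabarty and Negahbani~\cite{CN} also combine dynamic programming with an LP to meet a knapsack constraint exactly, in a center problem with outliers. They use round-or-cut, which we do not need. The counting argument in Section~\ref{sec:three} follows the pattern of Lenstra, Shmoys and Tardos~\cite{LST}.

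\section{Problem Statement}
\label{sec:problem}

We use the model of~\cite{ABGKM}. There is a metric $c$ on a set $V$ of $n$ nodes, a distance bound $R$, and a lower bound $\LB>0$. A facility may be opened at any node.

\medskip
\noindent\textbf{Demand and Supply Functions.} At price $p$, node $j$ generates demand $d_jF_j(p)$, where $F_j$ is the survival function of its buyers' values. At wage $w$ it generates supply $s_jH_j(w)$, where $H_j$ is the distribution function of its sellers' costs. Both distributions have densities, $H_j(0)=0$, and $F_j(p_{\max})=0$ for some finite $p_{\max}$.

Let $F_j^{-1}(q)$ be the highest price, up to $p_{\max}$, that a fraction $q$ of the buyers accept. Let $H_j^{-1}(r)$ be the lowest wage that a fraction $r$ of the sellers accept. The total value and total cost of these agents are
\[
\mathcal V_j(q)=d_j\int_0^qF_j^{-1}(u)\,du
\qquad\text{and}\qquad
\mathcal C_j(r)=s_j\int_0^rH_j^{-1}(u)\,du .
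\]
The first is concave and the second is convex. As in~\cite{ABGKM}, we assume regularity: $qF_j^{-1}(q)$ is concave and $rH_j^{-1}(r)$ is convex.

\subsection{Two-sided Facility Location}

A solution to \TSFL$(\LB,R)$ chooses a price $p_j$ and a wage $w_j$ for each node, and a set of open facilities. It splits all the demand and supply of each node among open facilities within distance $R$. At each open facility, demand must equal supply and be at least $\LB$. Writing $q_j=F_j(p_j)$ and $r_j=H_j(w_j)$, the goal is to
\[
\text{maximize}\quad\sum_j\big(\mathcal V_j(q_j)-\mathcal C_j(r_j)\big)
\qquad\text{subject to}\qquad
\sum_j\big(d_jq_jp_j-s_jr_jw_j\big)\ge0 .
\]
The two sums are the \emph{surplus} and the \emph{profit}.

Following~\cite[Section~3]{ABGKM}, we let $\OPT$ be the best surplus attainable with prices from a given finite set $\mathcal P\ni p_{\max}$ and wages from a given finite set $\mathcal W\ni0$. The volumes, values, costs and payments at these prices and wages are part of the input, as rational numbers. Our solutions may use other prices and wages, and we specify them by their quantiles $q_j$ and $r_j$.

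\subsection{Hardness of Approximation}

Part~(a) below shows that some loss in surplus is unavoidable. Part~(b) adds one node to the reduction of~\cite{ABGKM}, which rules out factors below $\LB^{c}$ for some $c>0$ when $\alpha<2$.

\begin{theorem}
\label{thm:hard}
Finding an $(\alpha,\gamma)$ approximation for \TSFL$(\LB,R)$ is NP-hard in both of the following cases:
\textup{(a)} $\gamma=1$ and $\alpha\ge1$ is any constant;
\textup{(b)} $1\le\alpha<2$ and $\gamma\ge1$ is any constant, even with $\LB=3$.
\end{theorem}

\begin{proof}
All distributions below are uniform, and $\mathcal P$ and $\mathcal W$ contain the endpoints of their supports.

(a) Take a Subset Sum instance with positive items $a_1,\dots,a_k$ and target $b$. Create nodes $0,\dots,k$ at pairwise distances above $\alpha R$, with $d_j=s_j=\LB=1$. A facility must then serve every agent at its own node and nobody else. Node $j\ge1$ has values in $[a_j,3a_j]$ and costs in $[0,2a_j]$. Opening it gives surplus $a_j$ and, at the best prices, profit $-a_j$. Node $0$ has values in $[2b,3b]$ and costs in $[0,b]$, which gives surplus $2b$ and best profit $b$. Surplus $3b$ is attainable exactly when some items sum to $b$.

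(b) Take a cubic graph on $N$ vertices and a number $K\le N$. It is NP-hard to decide whether there is an independent set of size $K$. Give each edge length $2R$ and use the shortest-path metric. Put three units of sellers with costs in $[0,1]$ at each vertex, and one unit of buyers with values in $[2,3]$ at the midpoint of each edge. For $\alpha<2$, a facility in this graph must be at a vertex and take all the buyers of its three edges. So the open facilities form an independent set, and each has surplus $6$ and best profit $3$.

Add a distant node with three units of buyers with values in $[1,2M-1]$ and three units of sellers with costs in $[0,K+1]$, where $M=\lceil(2\gamma+2)N\rceil$. Opening it gives best profit $-3K$ and surplus at least $3(M-N)>6\gamma N$. If there is an independent set of size $K$, then $\OPT>6\gamma N$. If there is none, the new node cannot be opened and every solution has surplus at most $6N$.
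\end{proof}

\section{Linear Programming Relaxation}
\label{sec:lp}

We restate the relaxation of~\cite{ABGKM} in a form that suits our arguments. A \emph{hop} is a step between two nodes at distance at most $R$. Let $B_k(j)$ be the set of nodes within $k$ hops of $j$. Then $B_1(j)$ is the ball of radius $R$ around $j$, and all of $B_k(j)$ lies within distance $kR$ of $j$.

\medskip
\noindent\textbf{Variables.} Each node $j$ has a demand \emph{side} and a supply side. The demand side has one \emph{option} for each nonzero quantile $q=F_j(p)$ with $p\in\mathcal P$. The supply side has one for each nonzero $r=H_j(w)$ with $w\in\mathcal W$. An option $o$ has a volume $v_o$, a surplus $g_o$ and a profit $\pi_o$:
\[
(v_o,g_o,\pi_o)=
\begin{cases}
\big(d_jq,\ \mathcal V_j(q),\ d_jqF_j^{-1}(q)\big)&\text{on the demand side,}\\
\big(s_jr,\ -\mathcal C_j(r),\ -s_jrH_j^{-1}(r)\big)&\text{on the supply side.}
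\end{cases}
\]
Buyers pay at most their value and sellers receive at least their cost, so $\pi_o\le g_o$.

A \emph{bundle} is a nonnegative vector $z$ indexed by options. Its \emph{load} $z(a)$ on a side $a$ is the sum of $z_o$ over the options of $a$. Let $\dem(z)$ and $\supl(z)$ be the sums of $v_oz_o$ over demand options and over supply options, and call $z$ \emph{balanced} if they are equal. Put
\[
W(z)=\sum_og_oz_o,\qquad\Pi(z)=\sum_o\pi_oz_o,\qquad\text{so that}\quad\Pi(z)\le W(z).
\]

\noindent\textbf{Feasibility.} For a facility $i$, let $K_i$ be the cone of pairs $(y,z)$, with $y\ge0$ and $z$ a bundle supported on $B_1(i)$, such that
\begin{equation}
\label{eq:cone}
z(a)\le y\ \text{ for every side }a,\qquad\dem(z)=\supl(z)\ge\LB y .
\end{equation}
A \emph{fractional solution} is a family $x=(y_i,z_i)_{i\in V}$ with $(y_i,z_i)\in K_i$ and
\begin{equation}
\label{eq:cap}
\sum_iz_i(a)\le1\quad\text{for every side }a .
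\end{equation}
We write $W(x)=\sum_iW(z_i)$ and $\Pi(x)=\sum_i\Pi(z_i)$. Budget balance is not part of this definition; we track $\Pi$ separately. Facility $i$ is \emph{active} if $y_i>0$, and $x$ is a solution \emph{on $C$} if all its active facilities lie in $C$.

Call $x$ \emph{proper} if every active facility has $y_i=1$ and $W(z_i)>0$. The optimum gives a fractional solution in which $y_i=1$ at the open facilities, and $z_i$ records the fraction of each chosen option that is routed to $i$. Deleting the facilities with $W(z_i)\le0$ lowers neither $W$ nor $\Pi$. Hence there is a proper solution $x^{\mathrm{opt}}$ with
\begin{equation}
\label{eq:opt}
W(x^{\mathrm{opt}})\ge\OPT\qquad\text{and}\qquad\Pi(x^{\mathrm{opt}})\ge0 .
\end{equation}

The next lemma turns bundles back into prices. It is our only use of regularity.

\begin{lemma}[\cite{ABGKM}]
\label{lem:price}
Suppose bundles $z_f$ are placed at locations $f$, with total load at most $1$ on every side. Then one price and one wage per node suffice to send the same flow from each side to each location, with surplus at least $\sum_fW(z_f)$ and profit at least $\sum_f\Pi(z_f)$.
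\end{lemma}

\begin{proof}
On the demand side of $j$, regard $\sum_fz_f$ as a distribution over quantiles, with the missing probability on $q=0$. Post the price whose quantile is the mean of this distribution. The demand generated is exactly what the bundles use. Value and revenue are concave in $q$ and vanish at $0$, so by Jensen's inequality neither decreases. The supply side is symmetric.
\end{proof}

\subsection{Anchored Solutions}

The \emph{mass} of a node $j$ is $m_j=\sum_{i\in B_1(j)}y_i$. By~\eqref{eq:cone}, the total load on either side of $j$ is at most $m_j$. A node is \emph{heavy} if $m_j\ge1$, and a facility $i$ is \emph{covered} if $B_1(i)$ contains a heavy node.

\begin{definition}
A fractional solution is \emph{anchored} if there is a set $J$ of heavy nodes, called \emph{centers}, such that each active facility has at most one center within one hop and at least one center within three hops.
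\end{definition}

The zero solution is anchored, with $J=\emptyset$. Our constructions produce $J$ along with the solution.

\begin{lemma}
\label{lem:round}
An anchored solution $x$ can be turned into prices, wages and a routing with distance at most $4R$, balanced flow at least $\LB$ at each facility, surplus at least $W(x)$, and profit at least $\Pi(x)$.
\end{lemma}

\begin{proof}
Open the centers. Move each active bundle $z_i$ to the center within one hop of $i$ if there is one, and to any center within three hops otherwise. Every agent is then within four hops of its center. Center $j$ receives a sum of balanced bundles that includes all $z_i$ with $i\in B_1(j)$, so its flow is at least $\LB m_j\ge\LB$. Now apply Lemma~\ref{lem:price}.
\end{proof}

\begin{lemma}
\label{lem:anchor}
Suppose that every active facility is covered, except possibly one that lies within three hops of a heavy node $j_0$. Then the solution is anchored.
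\end{lemma}

\begin{proof}
Take a maximal set $J$ of heavy nodes such that no active facility is within one hop of two of them. If there is an exceptional facility, start with $j_0\in J$. Let $i$ be active and covered, with a heavy node $j\in B_1(i)$. Either $j\in J$, or by maximality some facility is within one hop of both $j$ and a member of $J$. In both cases $i$ is within three hops of $J$.
\end{proof}

\subsection{Structural Characterization: Growing an Anchored Solution}
\label{sec:grow}

From now on we discard every facility $i$ such that $K_i$ has no element with $W>0$. No proper solution uses such a facility, and its node stays in the instance. For each remaining $i$, solve the LP
\[
\max\{\Pi(z):(y,z)\in K_i,\ W(z)=1\}.
\]
It is bounded because $\Pi\le W$, and its solution has $y>0$. Let $\sigma_i=z/y$, and let $\kappa_i=\max\{0,-\Pi(z)\}$. We think of $\kappa_i$ as the smallest deficit per unit of surplus at $i$. We have $(1,\sigma_i)\in K_i$, and
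\begin{align}
&W(\sigma_i)>0\quad\text{and}\quad\Pi(\sigma_i)+\kappa W(\sigma_i)\ge0\quad\text{for all }\kappa\ge\kappa_i;\label{eq:good}\\
&\text{if }\kappa_i>0,\text{ then }\Pi(z)+\kappa_iW(z)\le0\text{ for all }(y,z)\in K_i\text{ with }W(z)>0.\label{eq:best}
\end{align}
Two facilities are \emph{adjacent} if they are within two hops, that is, if their balls of radius $R$ share a node.

\begin{lemma}[Growth]
\label{lem:grow}
Let $C$ be a connected set of facilities, let $\kappa\ge\max_{i\in C}\kappa_i$, and put $\Lambda=\Pi+\kappa W$. Let $x\ne0$ be an anchored solution on $C$ and let $x^*$ be any fractional solution on $C$. Given $\delta>0$ and a target $t$ with $W(x)\le t\le W(x^*)$, we can compute in polynomial time an anchored solution $\hat x$ on $C$ with
\[
t-\delta\le W(\hat x)\le t\qquad\text{and}\qquad\Lambda(\hat x)\ge\min\{\Lambda(x),\Lambda(x^*)\}.
\]
\end{lemma}

\noindent\textbf{High Level Idea.} The segment from $x$ to $x^*$ has the right values of $W$ and $\Lambda$, but its points need not be anchored. We take a detour. We first spread outwards from $x$, opening one facility at a time next to those already covered. Once all of $C$ is covered we follow the segment, and at each point we top up whichever facilities have lost their cover. Opening facilities never lowers $\Lambda$, and the path is continuous, so it passes through surplus $t$.

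\medskip
To \emph{fill} a facility $i$ is to add $\tau\cdot(1,\sigma_i)$ to $(y_i,z_i)$, where
\[
\tau=\max\Big\{0,\ 1-\max_{j\in B_1(i)}m_j\Big\}.
\]
If $\tau>0$, all masses in $B_1(i)$ are at most $1$ after the fill, so the loads there are at most $1$. Loads elsewhere do not change. Thus a fill, or any fraction of one, preserves~\eqref{eq:cap}. By~\eqref{eq:good} it does not decrease $W$, nor $\Pi+\kappa W$ for any $\kappa\ge\kappa_i$. After the fill, $i$ is covered, and later fills keep it covered.

Given an order on $C$ and a solution $x'$ on $C$, let $\Sat(x')$ be the result of filling all facilities of $C$ in that order. By Lemma~\ref{lem:anchor}, $\Sat(x')$ is anchored.

\begin{proof}[Proof of Lemma~\ref{lem:grow}]
Order $C$ as $i_1,\dots,i_k$ so that the active facilities of $x$ come first and each later facility is adjacent to an earlier one. This is possible because $x\ne0$ and $C$ is connected. We define a path $x(\theta)$ for $0\le\theta\le k+1$, starting from $x(0)=x$. For $\ell=1,\dots,k$, as $\theta$ runs over $[\ell-1,\ell]$, we fill $i_\ell$ at a uniform rate. This ends at $x(k)=\Sat(x)$. For $0\le\lambda\le1$ we then put
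\[
x(k+\lambda)=\Sat\big((1-\lambda)x+\lambda x^*\big).
\]

Every point of the path is anchored. While we fill a facility that is active in $x$, the active set stays the same and masses only grow, so the centers of $x$ remain valid. While we fill a later facility $i_\ell$, every other active facility has been filled and is covered. Moreover, $i_\ell$ is within two hops of a covered facility, and hence within three hops of a heavy node. So Lemma~\ref{lem:anchor} applies. The points with $\theta\ge k$ are values of $\Sat$, and are anchored too.

Fills do not decrease $\Lambda$, and $\Lambda$ is linear. Hence $\Lambda(x(\theta))\ge\min\{\Lambda(x),\Lambda(x^*)\}$ for all $\theta$. Fills do not decrease $W$ either, so $W(x(0))\le t\le W(x(k+1))$.

It remains to locate a point with surplus close to $t$. The function $W(x(\theta))$ is continuous, and on $[0,k]$ its slope is at most $\max_iW(\sigma_i)$. For the last interval, note that every fractional solution has $\sum_iy_i\le Y:=\sum_jd_j/\LB$. So the masses of $(1-\lambda)x+\lambda x^*$ are $Y$-Lipschitz in $\lambda$. The amount $\tau$ of a fill inherits the Lipschitz constant of the current masses, so each fill at most doubles that constant. On the last interval, $W(x(\theta))$ therefore has Lipschitz constant at most
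\[
|W(x^*)-W(x)|+2^kY\max_iW(\sigma_i),
\]
whose logarithm is polynomial in the input size. Run bisection on $\theta$, maintaining $W(x(\theta_1))\le t\le W(x(\theta_2))$. After a number of steps polynomial in the input size and $\log(1/\delta)$, we have $W(x(\theta_1))\ge t-\delta$. Return $x(\theta_1)$.
\end{proof}

\section{The Dynamic Program}
\label{sec:dp}

Number the facilities so that $\kappa_1\le\kappa_2\le\cdots$. Let $C_u$ be the component containing $u$ in the adjacency graph on $\{1,\dots,u\}$. Each component of $C_u\setminus\{u\}$ equals $C_v$, where $v$ is its largest member, and we call these $v$ the \emph{children} of $u$. This defines a forest whose roots correspond to the components of the whole adjacency graph.

If $v$ and $v'$ are distinct children of $u$, or distinct roots, then no node is within one hop of both $C_v$ and $C_{v'}$. So a sum of anchored solutions, one on each such set, satisfies~\eqref{eq:cap}. It is also anchored, with the union of their centers.

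\subsection{Building the Lists}

Fix $\epsilon\in(0,1]$ and a guess $G>0$ for the optimal surplus. Put $\delta=\epsilon G/(8n)$. A \emph{target} is a multiple of $\delta$ in $[0,2G]$, so there are $O(n/\epsilon)$ targets. For each $u$ we compute a list $T_u$ of anchored solutions on $C_u$, all with $W\ge0$. We use two operations on lists.
\begin{itemize}
\item To \emph{trim} a list, group its members by the value of $\lfloor\min\{W,2G\}/\delta\rfloor$, and keep a member of largest profit from each group.
\item To \emph{combine} several lists, start from the list $\{0\}$ and take the given lists one at a time. Each time, form all sums of a current member and a member of the new list, and trim.
\end{itemize}

We process the facilities in increasing order. For each target $t$, let $x^{u,t}$ maximize $\Pi$ over the fractional solutions on $C_u$ with $W\ge t$, if there are any. This is a linear program.

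\medskip
\noindent\textbf{Case $\kappa_u=0$.} Let $T_u$ be the trimmed list of the solutions $\Sat(x^{u,t})$.

\medskip
\noindent\textbf{Case $\kappa_u>0$.} Collect the following solutions, and trim the collection to get $T_u$.
\begin{enumerate}
\item The members of the list $S_u$ obtained by combining the lists of the children of $u$.
\item For each target $t$, a solution of largest profit among those in which only $u$ is active, $y_u=1$ and $W\ge t$, if there are any. It is anchored, with center $u$.
\item For each nonzero $x\in S_u$ and each target $t>W(x)$ for which $x^{u,t}$ exists, the output of Lemma~\ref{lem:grow} with $C=C_u$, $\kappa=\kappa_u$ and $x^*=x^{u,t}$.
\end{enumerate}
In the third step $t\ge\delta$, so the output has $W\ge0$.

\subsection{Analysis}

We say that $x$ \emph{$e$-dominates} $x^\circ$ if $W(x)\ge W(x^\circ)-e$ and $\Pi(x)\ge\Pi(x^\circ)$. No error is allowed in the profit. If $W(x^\circ)\le2G$ and some member of a list $e$-dominates $x^\circ$, then some member of the trimmed list $(e+\delta)$-dominates it.

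\begin{lemma}
\label{lem:dp}
For every proper solution $x^\circ$ on $C_u$ with $W(x^\circ)\le2G$, some member of $T_u$ $(4|C_u|-1)\delta$-dominates $x^\circ$.
\end{lemma}

\begin{proof}
We use induction on $u$. Suppose first that $\kappa_u=0$, and let $t$ be $W(x^\circ)$ rounded down to a target. Then $x^{u,t}$ exists and $\delta$-dominates $x^\circ$. Every facility of $C_u$ has $\kappa_i=0$, so filling lowers neither $W$ nor $\Pi$. After trimming, the error is at most $2\delta$.

Now let $\kappa=\kappa_u>0$ and $\Lambda=\Pi+\kappa W$. Let $z$ be the bundle of $x^\circ$ at $u$, and let $x^-$ be $x^\circ$ with $u$ closed. Since $x^\circ$ is proper, any part of it is proper and has surplus at most $2G$. Apply the induction hypothesis to the part of $x^-$ in each child's component, and charge one trimming step to each child. This gives $x\in S_u$ that $e$-dominates $x^-$, where
\[
e=4(|C_u|-1)\delta .
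\]
We show that some collected solution $(e+2\delta)$-dominates $x^\circ$. The final trimming then gives error $e+3\delta$, as claimed. If $u$ is not active in $x^\circ$, then $x$ will do. Otherwise $W(z)>0$, so by~\eqref{eq:best} we have $\Lambda(z)\le0$ and $\Pi(z)<0$. There are three cases.

\medskip
\noindent\emph{Case 1: $x=0$.} Domination gives $W(x^-)\le e$ and $\Pi(x^-)\le0$. Consider the solution from step~2 whose target is $W(z)$ rounded down. Its surplus is at least $W(z)-\delta\ge W(x^\circ)-e-\delta$, and its profit is at least $\Pi(z)\ge\Pi(x^\circ)$.

\medskip
\noindent\emph{Case 2: $W(x)\ge W(x^\circ)-e-\delta$.} Here $x$ itself will do, because $\Pi(x)\ge\Pi(x^-)\ge\Pi(x^\circ)$.

\medskip
\noindent\emph{Case 3: $x\ne0$ and $W(x)<W(x^\circ)-e-\delta$.} Let $t$ be $W(x^\circ)-e$ rounded down to a multiple of $\delta$. Then $0\le W(x)<t\le W(x^\circ)$. So $t$ is a target, and $x^\circ$ is feasible for the LP that defines $x^{u,t}$. Therefore
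\[
\Lambda(x^{u,t})\ge\Pi(x^\circ)+\kappa t .
\]
The same bound holds for $x$, because $\Lambda(z)\le0$:
\[
\Lambda(x)\ \ge\ \Lambda(x^-)-\kappa e\ \ge\ \Lambda(x^\circ)-\kappa e\ =\ \Pi(x^\circ)+\kappa\big(W(x^\circ)-e\big)\ \ge\ \Pi(x^\circ)+\kappa t .
\]
Step~3 thus produces $\hat x$ with $\Lambda(\hat x)\ge\Pi(x^\circ)+\kappa t$ and $t-\delta\le W(\hat x)\le t$. It follows that $\Pi(\hat x)=\Lambda(\hat x)-\kappa W(\hat x)\ge\Pi(x^\circ)$ and $W(\hat x)\ge W(x^\circ)-e-2\delta$.
\end{proof}

\subsection{Final Steps and Running Time}

Let $W_{\max}=p_{\max}\sum_jd_j$. Let $\Delta>0$ be a number such that $\OPT=0$ or $\OPT\ge\Delta$. Since $\OPT$ is a signed sum of input numbers, one over their common denominator is a valid choice. For each $G=\Delta,2\Delta,4\Delta,\dots$ up to $W_{\max}$, we build the lists and combine those of the roots. Among all the resulting solutions with $\Pi\ge0$, together with the zero solution, we select one of largest surplus.

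Suppose $\OPT>0$. Some guess satisfies $G\le W(x^{\mathrm{opt}})<2G$. For that guess, Lemma~\ref{lem:dp} and one trimming step per root give a solution that $4n\delta$-dominates $x^{\mathrm{opt}}$. Since $4n\delta=\epsilon G/2$, it follows from~\eqref{eq:opt} that the selected solution $x$ is anchored and satisfies
\begin{equation}
\label{eq:final}
\Pi(x)\ge0\qquad\text{and}\qquad W(x)\ge(1-\epsilon/2)\,\OPT\ge\OPT/(1+\epsilon).
\end{equation}
We round it with Lemma~\ref{lem:round}.

Each trimmed list has $O(n/\epsilon)$ members. For each guess we solve $O(n^2/\epsilon)$ LPs of polynomial size, and we perform $O(n^3/\epsilon^2)$ additions of solutions and calls to Lemma~\ref{lem:grow}. The numbers involved stay small. A member of $T_u$ is built from at most one member of each child's list, one LP solution, the bundles $\sigma_i$, and one bisection parameter, and the product of their denominators is a denominator for it. So each facility of $C_u$ adds only polynomially many bits. We have proved the following.

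\begin{theorem}
\label{thm:main}
For every $\epsilon\in(0,1]$, there is a deterministic $(4,1+\epsilon)$ approximation for \TSFL$(\LB,R)$ whose running time is polynomial in the input size and $1/\epsilon$. It solves $O\big(\frac{n^2}{\epsilon}\log\frac{W_{\max}}{\Delta}\big)$ linear programs.
\end{theorem}

The same proof gives a fully polynomial scheme for maximizing throughput subject to budget balance. Take $W=\dem$, $W_{\max}=\sum_jd_j$ and $\Delta=\LB$. We used the inequality $\Pi\le W$ in two places: to delete facilities with $W\le0$, and to bound the LP that defines $\kappa_i$. For throughput, every active facility has $W>0$, and that LP is bounded because $\Pi\le p_{\max}W$.

\section{Reducing the Distance to $3R$}
\label{sec:three}

Lemma~\ref{lem:round} keeps the flow out of every node fixed. In this section we let those flows change, and we save one hop.

\begin{theorem}
\label{thm:three}
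In time polynomial in the input size and $1/\epsilon$, we can find a solution with distance at most $3R$, balanced flow at every facility, nonnegative profit, and surplus at least $\OPT/(1+\epsilon)$. All but at most three of its facilities have flow at least $\LB/2$, and the others have flow at least $\LB/3$.

If the objective is profit, we can find in polynomial time a solution with distance at most $3R$, at least the optimal profit, and balanced flow at least $\LB/2$ at every facility.
\end{theorem}

\subsection{Linear Program with Pools}

Start from the anchored solution $x$ in~\eqref{eq:final}, with centers $J$. Let $A$ be the set of active facilities that have no center within one hop. We call these \emph{loose}, and for each we fix the bundle $b_i=z_i/y_i$. It is balanced and supported on $B_1(i)$, its loads are at most $1$, and $\dem(b_i)\ge\LB$.

The program $\mathrm{LP}(J,A)$ has a variable $y_i\ge0$ for each $i\in A$. For each $j\in J$ it has a bundle of variables $\xi_j$ supported on $B_2(j)$, which we call the \emph{pool} of $j$. Writing $Z=\sum_{j\in J}\xi_j+\sum_{i\in A}y_ib_i$, the program maximizes $W(Z)$ subject to
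\begin{align}
Z(a)&\le1&&\text{for every side }a,\label{eq:p1}\\
\dem(\xi_j)=\supl(\xi_j)&\ge\LB&&\text{for every }j\in J,\label{eq:p2}\\
\Pi(Z)&\ge0.\label{eq:p3}
\end{align}
The feasible region is bounded. Taking $\xi_j=\sum_{i\in B_1(j)}z_i$ and the original $y_i$ gives a feasible point of value $W(x)$.

\subsection{Rounding}

\noindent\textbf{Phase 1.} Compute an optimal vertex of $\mathrm{LP}(J,A)$, and apply one of the following steps if possible.
\begin{itemize}
\item If $y_i=0$ for some $i\in A$, remove $i$ from $A$.
\item If some node $k$ has $\sum_{i\in A\cap B_1(k)}y_i\ge1$, make $k$ a center if it is not one already. Add the bundles $y_ib_i$ for $i\in A\cap B_1(k)$ to its pool, and remove these $i$ from $A$.
\end{itemize}
In the second step the added flow is balanced, is at least $\LB$, and is supported on $B_2(k)$. So both steps give a feasible point of the new program with the same $Z$. We repeat until neither step applies. Each step shrinks $A$, so we solve at most $n+1$ programs. The final vertex has $W(Z)\ge W(x)$. No center is ever removed, so every loose facility still has a center within three hops.

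For $A'\subseteq A$, let $\Gamma(A')$ be the set of centers within three hops of some member of $A'$.

\begin{lemma}
\label{lem:hall}
At the end of Phase~1, every $A'\subseteq A$ satisfies $|A'|\le2|\Gamma(A')|+1$.
\end{lemma}

\begin{proof}
Consider a side $a$ at which~\eqref{eq:p1} is tight and $b_i(a)>0$ for some $i\in A'$. The loose facilities put load less than $1$ on $a$, since otherwise the second step would apply at its node. Hence some pool has a positive variable on an option of $a$. Choose one such variable and call it $\xi^a$. Its center is within two hops of the node of $a$, and that node is within one hop of $i$. So the center belongs to $\Gamma(A')$.

For a vector $\eta\in\mathbb R^{A'}$, add $\eta_i$ to each $y_i$ with $i\in A'$, and subtract $\sum_{i\in A'}\eta_ib_i(a)$ from each chosen variable $\xi^a$. Each pool variable appears in only one constraint of type~\eqref{eq:p1}. So this perturbation leaves all tight constraints of that type unchanged, and it changes only positive variables.

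Now require that it also preserve $\dem(\xi_j)$ and $\supl(\xi_j)$ for every $j\in\Gamma(A')$, and that it preserve $\Pi(Z)$. These are $2|\Gamma(A')|+1$ homogeneous linear equations in $\eta$. If $|A'|$ were larger than this number, they would have a nonzero solution. Small multiples of it with either sign would keep the point feasible, which is impossible at a vertex.
\end{proof}

\noindent\textbf{Phase 2.} Form a bipartite graph with $A$ on one side and two copies of each center on the other, joining pairs that are within three hops. By Lemma~\ref{lem:hall} and the deficiency form of Hall's theorem, a maximum matching misses at most one loose facility. Assign each matched facility to its center. If one facility is unmatched, assign it to any center within three hops. Every center now has at most two loose facilities, except possibly one center that has three.

If center $j$ has no loose facilities, open $j$ and place its pool there. Otherwise, suppose it has $\ell\ge1$ of them. For each such $i$, choose a node $f$ within one hop of $j$ and within two hops of $i$. Open $f$, and place there the bundle
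\[
\tfrac1\ell\,\xi_j+y_ib_i .
\]
This bundle is balanced and has flow at least $\LB/\ell$. It is supported on $B_2(j)\cup B_1(i)$, which is contained in $B_3(f)$. Bundles placed at the same node are added together. The placed bundles sum to $Z$, so Lemma~\ref{lem:price} gives prices and wages with surplus at least $W(x)$ and nonnegative profit. This proves the first part of Theorem~\ref{thm:three}.

\medskip
\noindent\textbf{Profit Maximization.} Let $x$ maximize $\Pi$ over all fractional solutions, and close every facility with $\Pi(z_i)\le0$. The result is still optimal. Each remaining active facility is covered, since otherwise scaling it up slightly would keep~\eqref{eq:cap} and increase the profit. So $x$ is anchored by Lemma~\ref{lem:anchor}.

Run both phases with objective $\Pi(Z)$ and without constraint~\eqref{eq:p3}. The proof of Lemma~\ref{lem:hall} now has one equation fewer and gives $|A'|\le2|\Gamma(A')|$. Hence all loose facilities are matched, and $\ell\le2$ at every center. This proves the second part of Theorem~\ref{thm:three}.

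\section{Conclusions}

At distance $4R$, the dependence on the surplus loss is now settled: there is a fully polynomial approximation scheme, and an exact algorithm would imply $\mathrm{P}=\mathrm{NP}$.

We have not determined the best distance factor under the exact lower bound $\LB$. It lies between $2$ and $4$, and Theorem~\ref{thm:three} reaches $3$ only by giving up a constant factor in $\LB$. The loss has a specific source. A pool can absorb one loose facility by moving, but it contributes two equations to Lemma~\ref{lem:hall}, one for its demand and one for its supply. An argument that needed only one equation per pool would give a $(3,1)$ approximation for profit. For surplus, one would also have to handle the extra facility that the budget constraint creates. It is open as well whether distance $2R$ can be reached with a constant-factor loss in $\LB$.

\end{document}
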